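\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Polynomial Communication Cost of Private Information Retrieval\\ with Colluding Databases and Linearly Masked Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $T$-private information retrieval, a user obtains one of $K$ messages from $N$ databases so that no $T$ databases together learn which one. The standard way to protect the queries is to add a random codeword of an additive code in which any $T$ coordinates are independent and uniform, as in Shamir's secret sharing. We call such a scheme $T$-masked. For $T=1$, masked schemes are known whose total communication is $K^{o(1)}$. We show that this is impossible as soon as two databases collude. For all $2\le T<N$, every $T$-masked scheme communicates at least $K^{\Omega(1/(g^2\log g))}$ bits, where $g=\lceil N/\lfloor T/2\rfloor\rceil=\Theta(N/T)$. The encoding of the desired index, the answers and the decoder are all arbitrary, and may be non-linear. If the decoder is linear, then for every message length, any constant download rate requires an upload of $K^{\Omega(1/(g\log g))}$ bits. This matches the exponent of the classical polynomial interpolation scheme to within a factor $O(\log g)$. For $T\ge 2N/3$, both bounds extend to every linear secret sharing of the queries. Since unrestricted queries allow quasi-polylogarithmic communication, the restriction to masked queries has a superpolynomial cost.
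\end{abstract}

\allowdisplaybreaks
\section{Introduction}
Private information retrieval (PIR) \cite{CGKS} is studied under two cost measures. The first counts only the download. Its optimal value per message symbol is known without collusion \cite{SJcap} and with any $T$ colluding databases \cite{SJT}. For $T=1$, Sun and Jafar \cite{SJlen} determined the optimal download for every message length, and proposed collusion as the next case to study. The schemes in these works upload a number of bits at least linear in the number of messages $K$. At a fixed message length and large $K$ the upload dominates, and the relevant measure is the second one, total communication.

Without collusion, total communication can be very small. Matching vector schemes achieve $K^{o(1)}$ with a constant number of databases \cite{Efr,DG,GR}, and Ball, Podolskii and Prior \cite{BPP} recently achieved $2^{O((\log\log K)^2)}$ with two. A matching vector scheme forms its queries in the classical way: it encodes the index and adds a random mask. Its gain comes from the encoding and from the way the answers are formed and combined.

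With collusion, the mask is usually a random codeword of a code in which any $T$ coordinates are independent. This is so in the interpolation schemes \cite{CGKS,WY}, in star product schemes \cite{FGHK}, in cross subspace alignment \cite{JSJ}, and in their versions on algebraic curves \cite{GFXW}. All of these have communication polynomial in $K$ for fixed $N$ and $T$, the best exponent among them being $1/\lfloor(2N-1)/T\rfloor$ \cite{WY,BIK}. It is natural to ask whether a better encoding, better answers or a better decoder could do for $T\ge2$ what they did for $T=1$.

We show that they cannot. For fixed $2\le T<N$, every scheme with such masks has polynomial communication cost, whatever the encoding, the answers and the decoder (Theorem \ref{thm:gen}). If the decoder is linear, long messages do not help either, and we determine the exponent up to a logarithmic factor (Theorem \ref{thm:lin}). Our bounds rely on the form of the queries. They give no new lower bound for unrestricted PIR, where the best published bound for two databases is $(6-o(1))\log K$ (see \cite{BPP} and \cite{WdW}).

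Two earlier results are closest to ours. Razborov and Yekhanin \cite{RY} proved an $\Omega(K^{1/3})$ bound for two-database schemes that are bilinear and group based, which restricts the answers and the decoder as well as the queries. Bhattacharyya and Gopi \cite{BG} used higher order Fourier analysis to bound the size of affine-invariant locally correctable codes, including non-linear ones. Their bound is for a fixed field and a fixed alphabet, which in our setting corresponds to answers of constant length. Here the answers may have polynomially many bits, and the code formed by the answers is not assumed to have any symmetry. To our knowledge, Theorem \ref{thm:gen} is the first polynomial lower bound for a standard class of PIR queries that allows long answers and places no restriction on the answers or the decoder.

The proofs start from the argument of Katz and Trevisan \cite{KT}, that a small random set of answers determines most messages. The main task is to iterate this argument when the decoder is non-linear. For this we use the logit equilibria of McKelvey and Palfrey \cite{MP}, and the approximation of mixed strategies by samples as in Lipton, Markakis and Mehta \cite{LMM}.

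{\it Notation: For integers $Z_1\le Z_2$, $[Z_1:Z_2]$ is the set $\{Z_1,\ldots,Z_2\}$. The $n$-th coordinate of a tuple $e$ is $e(n)$. We write $X\sim Y$ when $X$ has the distribution of $Y$, or has the distribution $Y$. The symbols $\log$ and $\ln$ denote binary and natural logarithms. For subspaces $\cX,\cY$ of a vector space, $\dim(\cX\mid\cY)=\dim(\cX+\cY)-\dim\cY$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript indicates otherwise.}

\section{Problem Statement}\label{sec:model}
Each of $N$ databases stores $K$ messages $W_1,\ldots,W_K$. A message is an arbitrary string of $L\ge1$ symbols from an alphabet of size at least two. A user who wants $W_\theta$ draws queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$ independently of the messages. Database $n$ returns an answer $A_n(Q_n^{[\theta]})$, a function of its query and of the messages, whose length depends only on the query. We require, for all messages and all $\theta,\theta'$,
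\begin{align}
&[\text{Correctness}]\quad W_\theta\text{ is a function of }\theta\text{, the user's randomness and the answers},\\
&[T\text{-Privacy}]\quad (Q_n^{[\theta]})_{n\in I}\sim(Q_n^{[\theta']})_{n\in I}\quad\text{for all }I\subset[1:N]\text{ with }|I|=T.\label{privacy}
\end{align}

The scheme is {\bf $T$-masked} if the queries lie in finite abelian groups $\cG_1,\ldots,\cG_N$ and
\begin{align}
&[T\text{-Masking}]\quad (Q_1^{[\theta]},\ldots,Q_N^{[\theta]})=S^{[\theta]}+Z.\label{mask}
\end{align}
Here $Z$ is uniform on a subgroup $\cC$ of $\cG_1\times\cdots\times\cG_N$ whose projection to any $T$ coordinates is onto. The signal $S^{[\theta]}$ is arbitrary. It may be random, provided that it is independent of $Z$. Condition (\ref{mask}) implies (\ref{privacy}).

The upload cost is $U=\sum_n\log|\cG_n|$. We assume $U\ge1$, since otherwise the queries are constant and all messages must be downloaded. The download cost $D$ is the largest total number of bits in the $N$ answers.

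The scheme has a {\bf linear decoder} if the message and answer symbols lie in a finite field $\F$, and each symbol of $W_\theta$ is obtained as an $\F$-linear combination of the answer symbols. The coefficients may depend on $\theta$ and on all of the user's randomness, and the answers need not be linear in the messages. In this case we write $\sigma=D/(L\log|\F|)$, so that the rate is $1/\sigma$ and at most $\sigma L$ symbols are downloaded.

Throughout the paper, $2\le T<N$ and
\begin{align}
g=\left\lceil\frac{N}{\lfloor T/2\rfloor}\right\rceil,\qquad d=\left\lfloor\frac{N-1}{T}\right\rfloor .
\end{align}
Note that $3\le g\le 4N/T$ and $d\ge N/(2T)$.

\section{Results}
\subsection{Total Communication Cost for Arbitrary Decoders}
\begin{theorem}\label{thm:gen}
There is an absolute constant $c_1>0$ such that, for all $K$, $L$ and $2\le T<N$, every $T$-masked PIR scheme satisfies
\begin{align}
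U+D\ \ge\ K^{c_1/(g^2\log g)}.
\end{align}
For one-bit messages there is a $T$-masked scheme with $U+D=O_N(K^{1/d})$.
\end{theorem}
The converse is proved in Section \ref{sec:gen}. The achievability is classical and is recalled in Section \ref{sec:ach}. We add three observations.
\begin{enumerate}
\item For fixed $N$ and $T\ge2$, the optimal total communication of $T$-masked schemes with one-bit messages is $K^{\Theta(1)}$. No constant number of databases makes it subpolynomial.
\item The condition $T\ge2$ is necessary. The two-database scheme of Dvir and Gopi \cite{DG} is $1$-masked and has cost $K^{o(1)}$.
\item The theorem also applies to coded or secret shared storage. Once any randomness in the storage is fixed, each answer is a function of the query and the messages.
\end{enumerate}

\subsection{Upload Cost for Linear Decoders and Arbitrary Message Length}
For long messages $D$ is large in any case, and the question is whether a good rate can be had with a small upload. The next bound depends on $D$ and $L$ only through the rate.
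\begin{theorem}\label{thm:lin}
There is an absolute constant $c_2$ such that, for all $K$, $L$, $\F$ and $2\le T<N$, every $T$-masked PIR scheme with a linear decoder and rate $1/\sigma$ satisfies
\begin{align}
K\ \le\ (2U)^{c_2\,g\log g}\,\sigma^{2g}.
\end{align}
For every $L$ and every field with $N<|\F|\le2N$, there is such a scheme with rate $1/N$ and $U=O_N(K^{1/d})$.
\end{theorem}
The converse is proved in Section \ref{sec:lin}, and the achievability in Section \ref{sec:ach}. The theorem has the following consequences.
\begin{enumerate}
\item At any constant rate the upload is at least $K^{\Omega(1/(g\log g))}$ for large $K$, while $K^{O(1/g)}$ suffices at rate $1/N$. The same two exponents bound the total communication for messages of one symbol, because $\sigma\le D$. So the interpolation schemes have the optimal exponent to within a factor $O(\log g)$.
\item With upload $K^{o(1)}$, the rate is at most $K^{-1/(2g)+o(1)}$, however long the messages are. With upload $O_N(K)$, masked schemes with linear decoders attain the rate $1-T/N$ \cite{FGHK}, which is the limit of the capacity as $K\to\infty$ \cite{SJT}.
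\end{enumerate}

\subsection{Other Ways of Generating Queries}
Say that the queries are {\bf linearly shared} if they satisfy (\ref{privacy}) and have the form $S^{[\theta]}+Z$, where $S^{[\theta]}$ is deterministic and $Z$ is uniform on an arbitrary subgroup $\cC$. This covers every linear secret sharing of every encoding of $\theta$, including replicated sharing.
\begin{theorem}\label{thm:scope}
\begin{enumerate}
\item If $T\ge2N/3$, then the lower bounds of Theorems \ref{thm:gen} and \ref{thm:lin} hold, with $g=3$, for all schemes with linearly shared queries.
\item For every fixed $T$ there is a $T$-private scheme with $T+1$ databases, one-bit messages and total communication $2^{O_T((\log\log K)^{2^T})}$.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{sec:scope}. The second part is not a new construction. It follows from \cite{BPP} by the standard recursive composition (see \cite{BIW}), and we include it for comparison. For three databases of which any two may collude, the two parts show that every linear sharing of the queries costs $K^{\Omega(1)}$, while non-linear query generation costs $2^{O((\log\log K)^4)}$.

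\section{Proof of Theorem \ref{thm:gen}: Converse}\label{sec:gen}
We show that the messages can be recovered approximately from a description whose length is polynomial in $U+D$ and $\log K$.

\subsection{Example}
\subsubsection*{$N=3$ Databases, $T=2$, One-Bit Answers}
Let the queries be additive shares of a vector $s_\theta\in\F_2^m$, and suppose that $W_k=A_1(q_1)+A_2(q_2)+A_3(q_3)$ whenever $q_1+q_2+q_3=s_k$. Write a query as $q=q'+q''$, where $q'$ and $q''$ are supported on the two halves of the coordinates. The tuple $(q,\,s_1+q',\,q'')$ is valid for $W_1$, so
\begin{align}
A_1(q)=W_1+A_2(s_1+q')+A_3(q'').
\end{align}
Each query on the right depends on only half of the coordinates of $q$. The same step applies to the other two databases. After $\lceil\log m\rceil$ rounds, every answer is expressed through $W_1$ and a fixed set of $O(m)$ answers. Hence $K=O(m)$.

Two difficulties arise in general. First, one tuple reveals only part of a long answer, so each step needs many random tuples. Drawing them independently throughout the recursion would give a superpolynomial count. The contexts defined below let us reuse them. Second, with a non-linear decoder, an answer need not be determined by the other answers at all. We replace the answers by randomized ones that are determined by each other, and stably so.

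\subsection{Definitions and Additional Notation}\label{sec:def}
\noindent{\bf [Grouping]} Fix one realization of each $S^{[k]}$, and of any user randomness other than $Z$. The scheme remains correct. Partition the databases into $g$ groups of size at most $\lfloor T/2\rfloor$, and treat each group as one database. This changes neither $U$ nor $D$. From now on there are $g\ge3$ databases, and
\begin{align}
\text{the projection of }\cC\subset\cG_1\times\cdots\times\cG_g\text{ to any two coordinates is onto.}\label{pair}
\end{align}
The lower bounds use only (\ref{pair}), correctness, and the inequalities $\sum_n\log|\cG_n|\le U$ and $U\ge1$. Let $\cC_n=\{c\in\cC:c(n)=0\}$. By (\ref{pair}), the homomorphism $c\mapsto c(i)$ maps $\cC_n$ onto $\cG_i$ for every $i\ne n$.

\bigskip
\noindent{\bf [Valid Tuples]} Let $\cE_k=S^{[k]}+\cC$ be the set of query tuples for $W_k$. Let $\mu$ be the distribution of $(k,e)$, where $k$ is uniform on $[1:K]$ and $e$ is uniform on $\cE_k$. Under $\mu$, any two coordinates of $e$ are independent, uniform, and independent of $k$. Let $\mu_{i,q}$ be $\mu$ conditioned on $e(i)=q$. Then
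\begin{align}
(k,f)\sim\mu_{i,0},\quad x\in\cC\quad\Longrightarrow\quad(k,f+x)\sim\mu_{i,x(i)}.\label{shift}
\end{align}

\bigskip
\noindent{\bf [Splitting Trees]} Put $m=\lfloor2U\rfloor$ and $\ell=\lceil g\ln(2U)\rceil$. Each $\cG_i$ is a product of cyclic groups, and every element of a cyclic group of order $t\ge2$ is a subset sum of $\lceil\log t\rceil\le2\log t$ fixed elements. So there are $m$ elements of $\cG_i$ whose subset sums cover $\cG_i$.

We build $g$ trees of height $\ell$, one rooted at each database. Every node $\nu$ belongs to a database $i$. If $\nu$ is internal, it has one child $\nu n$ for each $n\ne i$, and this child belongs to database $n$. The node carries a set $J_\nu\subset[1:m]$ and elements $y_{\nu,j}\in\cG_i$ for $j\in J_\nu$. For $b\in\{0,1\}^m$ let
\begin{align}
a_\nu(b)=\sum_{j\in J_\nu}b_j\,y_{\nu,j}.
\end{align}
At a root, $J_\nu=[1:m]$ and $a_\nu$ maps onto $\cG_i$. At an internal node, split $J_\nu$ as evenly as possible into $g-1$ parts $J_\nu^n$, $n\ne i$. For $j\in J_\nu^n$ choose $x_{\nu,j}\in\cC_n$ with $x_{\nu,j}(i)=y_{\nu,j}$. Set
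\begin{align}
x_\nu(b)=\sum_{j\in J_\nu}b_j\,x_{\nu,j},\qquad J_{\nu n}=J_\nu\setminus J_\nu^n,\qquad y_{\nu n,j}=x_{\nu,j}(n).
\end{align}
Thus $x_\nu(b)$ is a codeword whose $i$-th coordinate is $a_\nu(b)$, and whose $n$-th coordinate is $a_{\nu n}(b)$ for $n\ne i$.

\bigskip
\noindent{\bf [Contexts and Samples]} A context at a node $\nu$ of database $i$ is a tuple $\bc=(c_n)_{n\ne i}$ with $c_n\in\cC_n$. The query of the node is
\begin{align}
q_\nu(b,\bc)=a_\nu(b)+\sum_{n\ne i}c_n(i).
\end{align}
A sample at an internal node $\nu$ is a random tuple $\omega=(k,f,(z_n)_{n\ne i})$. Here $(k,f)\sim\mu_{i,0}$, and given $(k,f)$, each $z_n$ is uniform on $\{z\in\cC_i:z(n)=f(n)\}$. For given $b$ and $\bc$, the sample defines the tuple
\begin{align}
e=f+x_\nu(b)+\sum_{n\ne i}c_n.\label{tuple}
\end{align}
It also defines a context $\bc^{\omega,n}$ at each child $\nu n$. This context is obtained from $\bc$ by deleting $c_n$ and inserting $z_n$ as the entry with index $i$.

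\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item For fixed $b$ and $\bc$, we have $(k,e)\sim\mu_{i,q_\nu(b,\bc)}$ and $e(n)=q_{\nu n}(b,\bc^{\omega,n})$ for all $n\ne i$. Each $z_n$ is uniform on $\cC_i$.
\item Give each internal node a list of $R$ samples. Call a context reachable if it arises from the zero context at a root by following samples in these lists. Then the number of pairs $(\nu,q_\nu(b,\bc))$, with $\nu$ a leaf, $b$ arbitrary and $\bc$ reachable, is at most $g(g-1)^\ell\,2^{g-2}R^{g-1}$. There are fewer than $g(g-1)^\ell$ internal nodes.
\end{enumerate}
\end{lemma}
{\it Proof:}
\begin{enumerate}
\item The first claim is (\ref{shift}). The second holds because $c_n(n)=0$ and $z_n(n)=f(n)$. The third holds because $f(n)$ is uniform and $z\mapsto z(n)$ is a homomorphism from $\cC_i$ onto $\cG_n$.
\item Since $|J_\nu^n|\ge(|J_\nu|-(g-2))/(g-1)$, we have
\begin{align}
|J_{\nu n}|-(g-2)\le\Big(1-\frac1{g-1}\Big)\big(|J_\nu|-(g-2)\big).
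\end{align}
At a leaf, therefore, $|J_\nu|-(g-2)\le2U\exp(-\ell/(g-1))<1$, and $a_\nu$ takes at most $2^{g-2}$ values. Now consider the entry $c_n$ of a reachable context at $\nu$. If no ancestor of $\nu$ belongs to database $n$, it is zero. Otherwise it was inserted by one of the $R$ samples at the nearest such ancestor. So at most $R^{g-1}$ contexts are reachable at $\nu$. There are $g(g-1)^\ell$ leaves, and fewer internal nodes because $g-1\ge2$.\hfill\QED
\end{enumerate}

\subsection{Regularized Answers}
Restrict each message to two values, so that the stored data is a string $w\in\{0,1\}^K$ and the decoder outputs a bit. Pad the answers so that they lie in $\cA=\{0,1\}^D$, and extend the decoder arbitrarily to all of $\cA^g$. Fix $w$. For $e\in\cE_k$, let $\pi_{k,e}(\alpha_1,\ldots,\alpha_g)$ be $1$ if the decoder outputs $w_k$ on these answers, and $0$ otherwise. This function depends on $w$ only through $w_k$.

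A profile $p$ assigns a distribution $p_n(\cdot\mid q)$ on $\cA$ to every database $n$ and query $q\in\cG_n$. Its value $V(p)$ is the expectation of $\pi_{k,e}(\alpha_1,\ldots,\alpha_g)$, where $(k,e)\sim\mu$ and the answers $\alpha_n\sim p_n(\cdot\mid e(n))$ are conditionally independent. Let $\lambda=1/(10gD)$, and let $p^*$ be a global maximizer of the continuous function
\begin{align}
\Psi(p)=V(p)+\lambda\sum_{n=1}^g\frac1{|\cG_n|}\sum_{q\in\cG_n}H\big(p_n(\cdot\mid q)\big),
\end{align}
where $H$ is the entropy in nats. Write $\E^*$ for expectation in the above experiment with $p=p^*$, abbreviate $\pi_{k,e}(\alpha_1,\ldots,\alpha_g)$ to $\pi$, and put
\begin{align}
F_i(\alpha\mid q)=\E^*[\,\pi\mid e(i)=q,\ \alpha_i=\alpha\,].
\end{align}
A real function $v(\alpha\mid q)$ at database $n$ is centered if its mean under $p_n^*(\cdot\mid q)$ is zero for every $q$. The centering of a function is obtained by subtracting these means. We use the norm $\|v\|^2=\E^*\,v(\alpha_n\mid e(n))^2$.

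\begin{lemma}\label{lem:gibbs}
\begin{enumerate}
\item $V(p^*)\ge0.93$.
\item $p_i^*(\alpha\mid q)$ is proportional to $\exp(F_i(\alpha\mid q)/\lambda)$ as a function of $\alpha$.
\item Let $n\ne i$, and let $v$ be centered at database $n$. Then the centering of
\begin{align}
(\mathcal Tv)(\alpha\mid q)=\lambda^{-1}\,\E^*[\,\pi\,v(\alpha_n\mid e(n))\mid e(i)=q,\ \alpha_i=\alpha\,]
\end{align}
has norm at most $\|v\|$.
\end{enumerate}
\end{lemma}
{\it Proof:}
\begin{enumerate}
\item The true answers form a profile with $\Psi=1$. The entropy term is at most $\lambda gD\ln2<0.07$.
\item With everything else fixed, $p_i^*(\cdot\mid q)$ maximizes $\sum_\alpha p(\alpha)F_i(\alpha\mid q)+\lambda H(p)$ over distributions $p$. The stated distribution is the unique maximizer.
\item Let $u$ be centered at database $i$. For small $|t|$, replace $p_i^*$ by $p_i^*(1+tu)$ and $p_n^*$ by $p_n^*(1+tv)$. The result is a profile, and $\Psi$ is a smooth function of $t$ with a maximum at $t=0$. The coefficient of $t^2$ is therefore nonpositive:
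\begin{align}
\E^*[\pi uv]-\frac\lambda2\big(\|u\|^2+\|v\|^2\big)\le0 .
\end{align}
Rescaling $u$ and $v$ gives $\E^*[\pi uv]\le\lambda\|u\|\,\|v\|$. Now let $u$ be the centering of $\mathcal Tv$. Then $\|u\|^2=\lambda^{-1}\E^*[\pi uv]\le\|u\|\,\|v\|$.\hfill\QED
\end{enumerate}
The trivial bound in the third part is $\lambda^{-1}\|v\|$. Removing the factor $\lambda^{-1}$ is what will allow us to recurse to depth $\ell$ with only a polynomial loss.

\begin{lemma}\label{lem:soft}
Let $p$ be a distribution with full support, let $|\varepsilon(\alpha)|\le s\le1/2$ for all $\alpha$, and let $\hat p$ be the distribution proportional to $p\exp(\varepsilon)$. Then $u=\hat p/p-1$ satisfies $|u-(\varepsilon-\E_p\varepsilon)|\le4s^2$ and $|u|\le4s$.
\end{lemma}
{\it Proof:} Let $\varepsilon'=\varepsilon-\E_p\varepsilon$, so that $|\varepsilon'|\le2s\le1$. Write $\exp(\varepsilon')=1+\varepsilon'+\rho$. Then $0\le\rho\le\varepsilon'^2\le4s^2$, and $\bar\rho=\E_p\rho\le s^2$. We have
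\begin{align}
u-\varepsilon'=\frac{\rho-\bar\rho\,(1+\varepsilon')}{1+\bar\rho}\in[-2s^2,4s^2],
\end{align}
and hence $|u|\le2s+4s^2\le4s$.\hfill\QED

\subsection{Reconstructing the Regularized Answers}\label{sec:recon}
Set
\begin{align}
s=\frac{\lambda^g}{18\,g^{\ell+2}},\qquad\eta=\frac{18\,g^2s^2}{\lambda},\qquad R=\left\lceil\frac{g(U+D)}{s^4}\right\rceil .\label{param}
\end{align}
We use Hoeffding's inequality \cite{Hoe}: the mean of $R$ independent copies of a $[0,1]$-valued random variable differs from its expectation by more than $s^2$ with probability at most $2\exp(-2Rs^4)$. By (\ref{param}), this remains below $1$ after a union bound over $2^{(g+1)U+D}$ variables.

Going up from the leaves, we define an estimate $\hat F_\nu(\alpha\mid b,\bc)$ for every node $\nu$ and all $\alpha,b,\bc$. In each case $\hat p_\nu(\cdot\mid b,\bc)$ denotes the distribution proportional to $\exp(\hat F_\nu(\cdot\mid b,\bc)/\lambda)$.

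\bigskip
\noindent{\bf [Leaves]} For each $i$ and $q\in\cG_i$, $F_i(\alpha\mid q)$ is the expectation of $\pi$, with $\alpha_i=\alpha$, over a random record $(k,e,(\alpha_n)_{n\ne i})$ whose distribution does not depend on $\alpha$. By Hoeffding's inequality we can fix a list of $R$ records whose average is within $s^2$ of $F_i(\alpha\mid q)$ for every $\alpha$. At a leaf $\nu$ of database $i$, let $\hat F_\nu(\alpha\mid b,\bc)$ be this average for $q=q_\nu(b,\bc)$.

\bigskip
\noindent{\bf [Internal Nodes]} Let $\nu$ belong to database $i$, and suppose that its children have been treated. For a sample $\omega$, with $e$ as in (\ref{tuple}) and $\alpha_i=\alpha$, let
\begin{align}
X_\omega(\alpha\mid b,\bc)=\sum_{(\alpha_n)_{n\ne i}}\pi_{k,e}(\alpha_1,\ldots,\alpha_g)\prod_{n\ne i}\hat p_{\nu n}(\alpha_n\mid b,\bc^{\omega,n})\ \in[0,1].
\end{align}
There are at most $2^D\,2^m\,|\cC|^{g-1}\le2^{(g+1)U+D}$ triples $(\alpha,b,\bc)$. So we can fix a list of $R$ samples such that, for all of these triples, the average of $X_\omega$ over the list is within $s^2$ of $\E_\omega X_\omega$. Let $\hat F_\nu$ be this average.

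\bigskip
To measure the error at a node $\nu$ of database $i$, write $q=q_\nu(b,\bc)$ and
\begin{align}
\varepsilon_\nu(\alpha\mid b,\bc)=\frac{\hat F_\nu(\alpha\mid b,\bc)-F_i(\alpha\mid q)}{\lambda},\qquad
u_\nu(\alpha\mid b,\bc)=\frac{\hat p_\nu(\alpha\mid b,\bc)}{p_i^*(\alpha\mid q)}-1 .
\end{align}
By Lemma \ref{lem:gibbs}, $\hat p_\nu$ is proportional to $p_i^*\exp(\varepsilon_\nu)$. For a nonempty set $I\subset[1:g]\setminus\{i\}$ and a function $u(\alpha\mid b,\bc)$, define
\begin{align}
\|u\|_I=\max_{b,\ (c_n)_{n\notin I}}\Big(\E_{(c_n)_{n\in I}}\ \E_{\alpha\sim p_i^*(\cdot\mid q_\nu(b,\bc))}\ u(\alpha\mid b,\bc)^2\Big)^{1/2},
\end{align}
where the $c_n$, $n\in I$, are independent and uniform on $\cC_n$. This is a norm.

\begin{lemma}\label{lem:main}
For every node $\nu$ at height $h$ above the leaves, and every $I$,
\begin{align}
\max|\varepsilon_\nu|\le s\qquad\text{and}\qquad\|u_\nu\|_I\le g^h\,\eta\,\lambda^{|I|+1-g}.\label{claim}
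\end{align}
\end{lemma}
{\it Proof:} Note that $\lambda^{|I|+1-g}\ge1$, because $|I|\le g-1$. At a leaf, $|\varepsilon_\nu|\le s^2/\lambda\le s$, and Lemma \ref{lem:soft} gives $|u_\nu|\le4s^2/\lambda\le\eta$.

Let $\nu$ be an internal node of database $i$, and assume (\ref{claim}) for its children. By Lemma \ref{lem:soft}, $|u_{\nu n}|\le4s$. Since $4gs\le1$,
\begin{align}
\Big|\prod_{n\ne i}(1+u_{\nu n})-1-\sum_{n\ne i}u_{\nu n}\Big|\le\exp(4gs)-1-4gs\le16g^2s^2 .\label{prod}
\end{align}
Fix $b,\bc$ and $\alpha_i=\alpha$. Draw a sample $\omega$, and then draw $\alpha_n\sim p_n^*(\cdot\mid e(n))$ independently for $n\ne i$. By Lemma \ref{lem:tree}, in this experiment $\E\pi=F_i(\alpha\mid q_\nu(b,\bc))$ and $\E_\omega X_\omega=\E[\pi\prod_{n\ne i}(1+u_{\nu n})]$, where $u_{\nu n}$ is evaluated at $(\alpha_n\mid b,\bc^{\omega,n})$. Put
\begin{align}
\Lambda_n(\alpha\mid b,\bc)=\lambda^{-1}\,\E\big[\pi\,u_{\nu n}(\alpha_n\mid b,\bc^{\omega,n})\big].
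\end{align}
From (\ref{prod}) and the choice of the samples we obtain
\begin{align}
\varepsilon_\nu=\sum_{n\ne i}\Lambda_n+\rho,\qquad|\rho|\le17g^2s^2/\lambda.\label{lin}
\end{align}
Since $0\le\pi\le1$ and $z_n$ is uniform on $\cC_i$, the Cauchy--Schwarz inequality gives
\begin{align}
\Lambda_n(\alpha\mid b,\bc)^2\le\lambda^{-2}\,\E_{z_n}\E_{\alpha_n}\,u_{\nu n}(\alpha_n\mid b,\bc^{\omega,n})^2 .\label{cs}
\end{align}
In particular $|\Lambda_n|\le\lambda^{-1}\|u_{\nu n}\|_{\{i\}}\le g^{h-1}\eta\lambda^{1-g}$. Hence
\begin{align}
|\varepsilon_\nu|\le\eta+(g-1)g^{h-1}\eta\lambda^{1-g}\le g^\ell\eta\lambda^{1-g}=18g^{\ell+2}\lambda^{-g}s^2=s,
\end{align}
which is the first claim.

Let $\Lambda_n^\circ$ be $\Lambda_n$ minus its mean over $\alpha\sim p_i^*(\cdot\mid q_\nu(b,\bc))$. Subtracting this mean does not increase $\|\cdot\|_I$. By the first claim, Lemma \ref{lem:soft} and (\ref{lin}),
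\begin{align}
\|u_\nu\|_I\le\sum_{n\ne i}\|\Lambda_n^\circ\|_I+17g^2s^2/\lambda+4s^2\le\sum_{n\ne i}\|\Lambda_n^\circ\|_I+\eta .\label{sum}
\end{align}
We bound each term in one of two ways.

\noindent{\bf Case 1: $n\notin I$.} Averaging (\ref{cs}) over the entries with indices in $I$ gives
\begin{align}
\|\Lambda_n^\circ\|_I\le\lambda^{-1}\|u_{\nu n}\|_{I\cup\{i\}}\le g^{h-1}\eta\lambda^{|I|+1-g}.
\end{align}

\noindent{\bf Case 2: $n\in I$.} Fix $b$ and all entries of $\bc$ except $c_n$. The context $\bc^{\omega,n}$ does not involve $c_n$, so it is now a function of $z_n$ alone. The query $q_{\nu n}(b,\bc^{\omega,n})$ is a fixed translate of $z_n(n)$, and so it is uniform. Define
\begin{align}
v(\alpha'\mid q')=\E_{z_n}\big[\,u_{\nu n}(\alpha'\mid b,\bc^{\omega,n})\ \big|\ q_{\nu n}(b,\bc^{\omega,n})=q'\,\big].
\end{align}
This function is centered at database $n$ and does not depend on $c_n$. By Jensen's inequality, $\|v\|^2\le\E_{z_n}\E_{\alpha_n}u_{\nu n}^2$. Given $(k,f)$, the codeword $z_n$ is uniform subject only to the value of $z_n(n)$. Together with Lemma \ref{lem:tree}, this shows that
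\begin{align}
\Lambda_n(\alpha\mid b,\bc)=(\mathcal Tv)\big(\alpha\mid q_\nu(b,\bc)\big).
\end{align}
When $c_n$ is uniform on $\cC_n$, the query $q_\nu(b,\bc)$ is uniform on $\cG_i$. The third part of Lemma \ref{lem:gibbs} therefore gives $\E_{c_n}\E_\alpha(\Lambda_n^\circ)^2\le\|v\|^2$. Averaging over the other entries with indices in $I$, we get
\begin{align}
\|\Lambda_n^\circ\|_I\le\|u_{\nu n}\|_{(I\setminus\{n\})\cup\{i\}}\le g^{h-1}\eta\lambda^{|I|+1-g}.
\end{align}

Substituting these $g-1$ bounds into (\ref{sum}) proves the second claim.\hfill\QED

\subsection{Counting}
For each database $i$ and query $q\in\cG_i$, fix $b$ with $a_\nu(b)=q$, where $\nu$ is the root of database $i$. Let $\hat p_i(\cdot\mid q)=\hat p_\nu(\cdot\mid b,\mathbf0)$. By Lemmas \ref{lem:soft} and \ref{lem:main}, this distribution is within total variation distance $2s$ of $p_i^*(\cdot\mid q)$. So $V(\hat p)\ge0.93-2gs\ge0.9$.

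Let $\hat w_k$ be the more likely output of the decoder when $e$ is uniform on $\cE_k$ and the answers are drawn from $\hat p$, with ties broken toward $0$. If $\hat w_k\ne w_k$, then index $k$ fails with probability at least $1/2$. Hence $\hat w$ and $w$ differ in at most $K/5$ positions.

The profile $\hat p$, and with it $\hat w$, is determined by the following data.
\begin{enumerate}
\item The $R$ samples at each internal node, each with its bit $w_k$. These determine the reachable contexts.
\item The $R$ records for each pair counted in Lemma \ref{lem:tree}, each with its bit $w_k$.
\end{enumerate}
The trees and the decoder do not depend on $w$. There are at most $g^{\ell+1}(2R)^g$ samples and records in all, and each takes at most $2K\,2^{g(U+D)}$ values. A Hamming ball of radius $K/5$ contains at most $2^{3K/4}$ strings. Since $w$ was arbitrary,
\begin{align}
K/4\ \le\ g^{\ell+1}(2R)^g\big(\log(2K)+g(U+D)\big).\label{count}
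\end{align}
Let $Y=U+D\ge2$. Then $\ell=O(g\log Y)$, so $g^\ell$, $1/s$ and $R$ are all at most $Y^{O(g\log g)}$. Using $\log(2K)\le2\sqrt K$ in (\ref{count}), we obtain $K\le Y^{O(g^2\log g)}$. This proves the converse.\hfill\QED

\section{Proof of Theorem \ref{thm:lin}: Converse}\label{sec:lin}
We keep the definitions of Section \ref{sec:def}, and work in the vector space of all functions from the message realizations to $\F$. Let $\cW_k$ be the span of the $L$ symbols of $W_k$. The spaces $\cW_1,\ldots,\cW_K$ are linearly independent. Let $\cA_n(q)$ be the span of the symbols in the answer of database $n$ to the query $q$. Linear decoding means that, for all $e\in\cE_k$,
\begin{align}
\cW_k\subset\sum_n\cA_n(e(n)),\qquad\sum_n\dim\cA_n(e(n))\le\sigma L .
\end{align}
In particular $\sigma\ge1$, and every $\cA_n(q)$ has dimension at most $\sigma L$.

\subsection{Regularized Answers}
Let $\gamma=1/(2\sigma)$. The following choice of subspaces is in the spirit of the Harder--Narasimhan filtration, and takes the place of Lemma \ref{lem:gibbs}.
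\begin{lemma}\label{lem:core}
There are subspaces $\cB_n(q)\subset\cA_n(q)$ with the following properties.
\begin{enumerate}
\item $\E_\mu\dim\big(\cW_k\cap\sum_n\cB_n(e(n))\big)\ge L/2$.
\item For all $i$, all $q\in\cG_i$ and every subspace $\cY$,
\begin{align}
\E_{\mu_{i,q}}\dim\Big(\cB_i(q)\ \Big|\ \cY+\cW_k+\sum_{n\ne i}\cB_n(e(n))\Big)\le(1-\gamma)\dim(\cB_i(q)\mid\cY).
\end{align}
\end{enumerate}
\end{lemma}
{\it Proof:} Choose the subspaces to maximize
\begin{align}
\E_\mu\Big[\dim\Big(\cW_k\cap\sum_n\cB_n(e(n))\Big)-\gamma\sum_n\dim\cB_n(e(n))\Big].
\end{align}
The choice $\cB_n(q)=\cA_n(q)$ gives at least $L-\gamma\sigma L=L/2$, which proves the first property.

For the second, write $\cB=\cB_i(q)$, $\cB'=\cB\cap\cY$ and $\cO=\sum_{n\ne i}\cB_n(e(n))$. Replacing $\cB$ by $\cB'$ cannot increase the objective. So the quantity
\begin{align}
\Delta=\dim\big(\cW_k\cap(\cB+\cO)\big)-\dim\big(\cW_k\cap(\cB'+\cO)\big)
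\end{align}
satisfies $\E_{\mu_{i,q}}\Delta\ge\gamma\dim(\cB\mid\cY)$. Let $\cX=\cB\cap(\cW_k+\cO)$. Then $\cW_k\cap(\cB+\cO)\subset\cX+\cO$, and so $\Delta\le\dim(\cX\mid\cB'+\cO)\le\dim(\cX\mid\cB')$. Moreover, $\cX+\cB'\subset\cB\cap(\cY+\cW_k+\cO)$. It follows that
\begin{align}
\dim(\cB\mid\cY)-\dim(\cB\mid\cY+\cW_k+\cO)\ge\dim(\cX\mid\cB')\ge\Delta .
\end{align}
Taking expectations completes the proof.\hfill\QED

\subsection{Reconstruction and Counting}
In this section let $R=\lceil2\sigma(\ell+2)\ln(2g\sigma)\rceil$. Draw $R$ samples $\omega_1,\ldots,\omega_R$ at every internal node, all independently, and let $k_r$ be the message index in $\omega_r$. Define
\begin{align}
\cZ_\nu(b,\bc)&=\cB_i(q_\nu(b,\bc))&&\text{if $\nu$ is a leaf},\\
\cZ_\nu(b,\bc)&=\sum_{r=1}^R\Big(\cW_{k_r}+\sum_{n\ne i}\cZ_{\nu n}(b,\bc^{\omega_r,n})\Big)&&\text{otherwise},\label{Z}
\end{align}
where $i$ is the database of $\nu$. Let $\delta_h$ be the maximum of $\E\dim(\cB_i(q_\nu(b,\bc))\mid\cZ_\nu(b,\bc))$ over all nodes $\nu$ at height $h$ and all $b,\bc$. Then $\delta_0=0$.

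Fix a node $\nu$ at height $h\ge1$ and fix $b,\bc$. Let $\cB=\cB_i(q_\nu(b,\bc))$, let $e_r$ be the tuple (\ref{tuple}) of $\omega_r$, and let $\cY_r$ be the sum of the first $r$ terms in (\ref{Z}). We have
\begin{align}
\dim(\cB\mid\cY_r)\le{}&\dim\Big(\cB\ \Big|\ \cY_{r-1}+\cW_{k_r}+\sum_{n\ne i}\cB_n(e_r(n))\Big)\notag\\
&+\sum_{n\ne i}\dim\big(\cB_n(e_r(n))\ \big|\ \cZ_{\nu n}(b,\bc^{\omega_r,n})\big).
\end{align}
The sample $\omega_r$ is independent of $\cY_{r-1}$ and of the samples at all lower nodes. Lemmas \ref{lem:tree} and \ref{lem:core} therefore give
\begin{align}
\E\dim(\cB\mid\cY_r)\le(1-\gamma)\,\E\dim(\cB\mid\cY_{r-1})+(g-1)\delta_{h-1}.
\end{align}
Iterating over $r$ yields $\delta_h\le\sigma L\exp(-\gamma R)+2g\sigma\,\delta_{h-1}$. Iterating over $h$ then yields
\begin{align}
\delta_\ell\le\sigma L\exp(-\gamma R)\,(2g\sigma)^\ell\le\frac{\sigma L}{(2g\sigma)^2}\le\frac L{4g}.
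\end{align}

Let $\cZ$ be the sum of the spaces $\cZ_\nu(b,\mathbf0)$ over all roots $\nu$ and all $b$. Then $\E\dim(\cB_n(q)\mid\cZ)\le L/(4g)$ for all $n$ and $q$. For every $k$ and $e\in\cE_k$,
\begin{align}
\dim(\cW_k\cap\cZ)\ge\dim\Big(\cW_k\cap\sum_n\cB_n(e(n))\Big)-\sum_n\dim(\cB_n(e(n))\mid\cZ).
\end{align}
Averaged over $\mu$ and the samples, the right side is at least $L/2-L/4$. Since the $\cW_k$ are independent, $\E\dim\cZ\ge KL/4$.

On the other hand, $\cZ$ is spanned by one space $\cB_i(q)$ for each pair counted in Lemma \ref{lem:tree}, and by $R$ messages for each internal node. So $\dim\cZ\le g^{\ell+1}(2R)^{g-1}\sigma L$, and
\begin{align}
K\le4\sigma\,g^{\ell+1}(2R)^{g-1}.
\end{align}
Finally, $g^{\ell+1}\le g^2(2U)^{g\ln g}$ and $R\le5g(\ell+2)\sigma^2$. This gives $K\le(2U)^{O(g\log g)}\sigma^{2g}$.\hfill\QED

\section{Proof of Theorems \ref{thm:gen} and \ref{thm:lin}: Achievability}\label{sec:ach}
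We recall the interpolation scheme (see \cite{CGKS,BIK}). Let $N<|\F|\le2N$, and let $\beta_1,\ldots,\beta_N\in\F$ be distinct and nonzero. With $t=\lceil dK^{1/d}\rceil$ we have $\binom td\ge K$, so there are distinct sets $I_1,\ldots,I_K\subset[1:t]$ of size $d$. For each message position $l\in[1:L]$, let
\begin{align}
P_l(x_1,\ldots,x_t)=\sum_{k=1}^KW_k(l)\prod_{j\in I_k}x_j .
\end{align}
Let $\mathbf1_{I_\theta}\in\F^t$ be the indicator vector of $I_\theta$, so that $P_l(\mathbf1_{I_\theta})=W_\theta(l)$. The user draws independent uniform vectors $Z_1,\ldots,Z_T\in\F^t$ and sends
\begin{align}
Q_n^{[\theta]}=\mathbf1_{I_\theta}+\beta_nZ_1+\cdots+\beta_n^TZ_T .
\end{align}
These queries are $T$-masked. Database $n$ returns $P_l(Q_n^{[\theta]})$ for every $l$. For each $l$, the answers are $N$ values of a univariate polynomial of degree at most $dT\le N-1$, whose value at zero is $W_\theta(l)$. So the decoder is linear, the rate is $1/N$, and $U=Nt\log|\F|=O_N(K^{1/d})$. For one-bit messages, embed $\{0,1\}$ in $\F$.\hfill\QED

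\section{Proof of Theorem \ref{thm:scope}}\label{sec:scope}
\subsection{Linearly Shared Queries}
Since $3(N-T)\le N$, the databases can be partitioned into three groups of size at least $N-T$. Any two groups together contain at most $T$ databases. Treat the groups as three databases, and let $\iota_n$ be the inclusion of $\cG_n$ in $\cG_1\times\cG_2\times\cG_3$. By (\ref{privacy}), each difference $S^{[k]}-S^{[1]}$ lies in the subgroup
\begin{align}
\mathcal H=\bigcap_{n=1}^3\big(\cC+\iota_n(\cG_n)\big)\ \supset\ \cC .
\end{align}
Let $\cG_n'=\{y\in\cG_n:\iota_n(y)\in\mathcal H\}$ and $\cC'=\cC\cap(\cG_1'\times\cG_2'\times\cG_3')$.

Take $y_1\in\cG_1'$ and $y_2\in\cG_2'$. Then $(y_1,y_2,0)\in\mathcal H\subset\cC+\iota_3(\cG_3)$, so $(y_1,y_2,y_3)\in\cC$ for some $y_3$. Subtracting, $\iota_3(y_3)\in\mathcal H$, and hence $y_3\in\cG_3'$. By symmetry, $\cC'$ satisfies (\ref{pair}).

In the same way, $S^{[k]}-S^{[1]}\in\iota_3(y^{[k]})+\cC$ for some $y^{[k]}\in\cG_3'$. So every tuple in $S^{[1]}+\iota_3(y^{[k]})+\cC'$ is a valid query tuple for $W_k$. Restrict the scheme to these tuples, and let the databases add the fixed tuple $S^{[1]}$ themselves. We obtain a correct scheme with signals $\iota_3(y^{[k]})$ and mask code $\cC'$, whose costs are no larger. Sections \ref{sec:gen} and \ref{sec:lin} apply to it with $g=3$.\hfill\QED

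\subsection{Unrestricted Queries}
Let $\Gamma_T(K)$ be the least total communication of a $T$-private scheme with $T+1$ databases and one-bit messages. Theorem 22 of \cite{BPP} gives a one-round two-database scheme with perfect correctness, perfect privacy and total communication $2^{O((\log\log K)^2)}$. This is the case $T=1$.

For $T\ge2$, generate the two queries $(\tau,\rho)$ of an optimal two-database scheme, and send $\rho$ to database $T+1$. The other $T$ databases can each form the table of the answers to all possible values of $\tau$. The user retrieves the entry $\tau$ of this table from them, one bit at a time, by independent runs of a $(T-1)$-private scheme.

If a coalition of size $T$ omits database $T+1$, its view is generated from $\tau$ alone. Otherwise it sees $\rho$, together with queries that are independent of $(\theta,\tau,\rho)$. In both cases (\ref{privacy}) holds. Thus
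\begin{align}
\Gamma_T(K)\le\Gamma_1(K)\Big(1+\Gamma_{T-1}\big(2^{\Gamma_1(K)}\big)\Big),
\end{align}
and induction gives $\log\Gamma_T(K)=O_T((\log\log K)^{2^T})$.\hfill\QED

\section{Conclusion}
When two or more databases may collude, masking the queries with a random codeword forces polynomial communication for every fixed number of databases. This holds for every encoding of the index, every choice of answers and every decoder. With a linear decoder it holds at every constant rate and every message length, and the interpolation schemes have the right exponent up to a factor $O(\log(N/T))$. A subpolynomial $T$-private scheme must therefore generate its queries in some other way, as the recursive construction does.

Three questions remain. For $T<2N/3$, we do not know whether the bounds extend to linear secret sharing schemes in which two databases hold overlapping shares. For non-linear decoders, our exponent is roughly the square of the achievable one, and we have no bound in terms of the rate alone. Finally, whether unrestricted queries allow polylogarithmic communication in one round with a constant number of databases is still open, even without collusion.

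\end{document}
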